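# Global finite-energy weak solutions of incompressible viscoelastic heat-conducting flow for arbitrary data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct global weak solutions of the incompressible Hookean viscoelastic heat-conducting system on $\mathbb R^2$ and $\mathbb R^3$ for all finite-energy data. No smallness, boundedness or continuity is assumed. The solutions lie in the energy class and carry no defect measure. They satisfy the total energy equation, the temperature equation and the entropy inequality. The global energy identity is exact at all times outside an arbitrarily short initial layer.

## 1. Introduction

On $Q=(0,\infty)\times\mathbb R^n$, $n=2,3$, we consider

$$\partial_tu+\operatorname{div}(u\otimes u)=\operatorname{div}T,\qquad \operatorname{div}u=0,\qquad T=-PI+2Du+FF^\top,\tag{1.1}$$

$$\partial_tF_j+\operatorname{div}(F_j\otimes u-u\otimes F_j)=0,\tag{1.2}$$

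$$\partial_t\mathcal E+\operatorname{div}(\mathcal Eu-Tu)=\kappa\Delta\theta,\qquad \mathcal E=\tfrac12|u|^2+\tfrac12|F|^2+\theta .\tag{1.3}$$

Here $F_j$ are the columns of $F$, $Du$ is the symmetric gradient, and $\kappa>0$. The other physical constants have been scaled to one. The constraints on $F$ are

$$\operatorname{div}F_j=0,\qquad \det F=1,\tag{1.4}$$

$$\operatorname{div}(F_j\otimes F_k-F_k\otimes F_j)=0.\tag{1.5}$$

We write $E=\frac12\|u\|_2^2+\frac12\|F-I\|_2^2$ for the energy of the pair under discussion, and $E_0$ for its initial value.

### Previous results

Wang, Xin and Yuan [1] proved global existence of weak solutions of (1.1)–(1.5) under the following assumptions:

- $u_0$ and $\theta_0-\tilde\theta$ are small in $L^2$, where $\tilde\theta>0$ is a constant;
- $F_0-I$ is small in $L^2\cap\dot B^{n/p}_{p,1}$, so that $F_0$ is continuous;
- $u_0\in H^s\cap L^q$ with $q>4$, where $s>0$ if $n=2$ and $s>8/15$ if $n=3$.

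For the isothermal system (1.1)–(1.2), global strong solutions near equilibrium are obtained in [2,3,4,5]. Hu and Lin [6] treat two-dimensional weak solutions with small energy and $F_0-I$ small in $L^\infty$.

For large data, Kalousek [7] constructs dissipative solutions, whose momentum equation contains a defect measure. Genuine weak solutions are known for other constitutive laws, such as the corotational model [8] and the heat-conducting Giesekus model [9]. The preprint [10] announces large-data solutions of (1.1)–(1.2) for $n=2$. We do not use it, and [1] states that large-data existence of weak solutions is open. The convex integration results [11,12] for related systems work below the class $\nabla u\in L^2$.

### The new result

Call $(u_0,F_0)$ an *equilibrium* if $u_0=0$ and $\operatorname{div}(F_0F_0^\top)$ is a gradient. In that case $u=0$, $F=F_0$, $\theta=e^{\kappa t\Delta}\theta_0$ is a global solution.

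**Theorem 1.1.** *Let $u_0\in L^2$ be divergence free, let $F_0\in I+L^2$ satisfy (1.4), and let $\theta_0\in L^1+L^\infty$. Suppose $(u_0,F_0)$ is not an equilibrium. For every $\varepsilon>0$ there are infinitely many $(u,F,P,\theta)$ with the following properties.*

*(a) We have $u,F-I\in C([0,\infty);L^2)$, $\nabla u\in L^2(Q)$ and $(u,F)(0)=(u_0,F_0)$. The constraint (1.4) holds for all $t$. So does (1.5), if it holds initially.*

*(b) We have $P,\ \mathcal Eu,\ Tu\in L^1_{\rm loc}(Q)$, and (1.1)–(1.3) hold in distributions. For all $\phi\in C_c^\infty([0,\infty)\times\mathbb R^n)$,*

$$\int\mathcal E_0\phi(0)+\lim_{\tau\downarrow0}\int_\tau^\infty\!\!\int\Big(\mathcal E\,\partial_t\phi+(\mathcal Eu-Tu-\kappa\nabla\theta)\cdot\nabla\phi\Big)=0 .$$

*(c) We have $\theta,\nabla\theta,\theta u\in L^1_{\rm loc}([0,\infty)\times\mathbb R^n)$ and $\theta\ge\operatorname{ess\,inf}\theta_0$, and in the weak sense*

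$$\partial_t\theta+\operatorname{div}(\theta u)-\kappa\Delta\theta=2|Du|^2,\qquad\theta(0)=\theta_0.\tag{1.6}$$

*If $\operatorname{ess\,inf}\theta_0>0$, then*

$$\partial_t\log\theta+\operatorname{div}(u\log\theta)-\kappa\Delta\log\theta\ge \frac{2|Du|^2}{\theta}+\kappa|\nabla\log\theta|^2 .$$

*(d) For every $t\ge0$,*

$$E(t)+\int_0^t\|\nabla u\|_2^2=E_0+\omega(t),$$

*where $\omega$ is continuous, $0\le\omega\le\varepsilon$, and $\omega=0$ outside $(0,\varepsilon)$.*

**Corollary 1.2.** *The data admitting a global weak solution of (1.1)–(1.2) with energy equality at all times are $L^2$-dense among all finite-energy data satisfying (1.4). The same holds within the class satisfying (1.5).*

Theorem 1.1 removes every smallness and extra regularity hypothesis from the existence statement of [1]. It also gives large-data weak solutions of the isothermal system.

There are three limitations.

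- We do not obtain $\omega\equiv0$ for every datum, so the Leray–Hopf inequality may fail inside the initial layer. This is compatible with (b) and (c), because the energy flux is only locally integrable.
- The flux integral in (b) is improper at $t=0$.
- We do not claim the Hölder regularity and decay that [1] proves for small data.

### Method

We first solve the system with a small additional stress that forces $Du\in L^1_tL^\infty_x$. We smooth this solution to a subsolution. We then remove its stress defect and its energy-flux defect by modifying the flow map. Both modifications have arbitrarily small viscous cost, which keeps $\nabla u$ in $L^2$.

The subsolution framework is due to De Lellis and Székelyhidi [13]. See [14] for existence with arbitrary data for the Euler equations. Perturbation by volume-preserving diffeomorphisms appears in [15,16]. Concentrated profiles and moving concentrated densities appear in [17,18].

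Throughout, $A^\circ$ is the trace-free part of a matrix, $\mathbb P$ is the Leray projector, and $C_n$ depends only on $n$.

## 2. Preliminaries

Call $v$ *admissible* if

$$\operatorname{div}v=0,\qquad v\in L^\infty_tL^2,\qquad\nabla v\in L^2(Q),\qquad\gamma_v:=\|Dv\|_\infty\in L^1(0,\infty).$$

The Korn and Sobolev inequalities on unit balls show that $v$ is continuous in $x$, with $\|v\|_\infty\le C(\|v\|_2+\gamma_v)$. Also

$$|(v(x)-v(x'))\cdot(x-x')|\le\gamma_v|x-x'|^2 .$$

Hence $v$ has a unique flow $X_t$, which is bi-Lipschitz and volume preserving. Define $G$ and $F[v]$ by

$$\partial_tG=\nabla v(t,X_t)G,\qquad G(0)=I,\qquad F[v](t,X_t(y))=G(t,y)F_0(y).$$

Since $\partial_t|G\xi|\le\gamma_v|G\xi|$, the matrix $G$ is bounded. The same inequality gives the following fact.

**(P)** If two admissible fields agree for $t\ge\tau$, then after time $\tau$ the differences of the corresponding $F$ and $FF^\top$ grow along trajectories by at most the factor $\exp(2\int_\tau^\infty\gamma_v)$.

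**Lemma 2.1.** *Let $v$ and $v_k$ be admissible.*

*(i) If $v_k\to v$ in $L^2(0,\tau;H^1)$ and $\int\gamma_{v_k}$ is bounded, then $F[v_k]-F[v]\to0$ in $C([0,\tau];L^2)$.*

*(ii) $F=F[v]$ is the only solution of (1.2) in $I+L^\infty_{\rm loc}([0,\infty);L^2)$ with divergence-free columns and datum $F_0$. It is continuous in $I+L^2$, it inherits (1.4) and (1.5) from $F_0$, and*

$$\frac{d}{dt}\frac12\|F-I\|_2^2=\int(FF^\top-I):Dv.\tag{2.1}$$

*Proof.* Continuity follows from $\partial_tG\in L^2$ and the boundedness of $G$.

We have $\partial_t|X_k-X|\le\gamma_v|X_k-X|+|v_k-v|(X_k)$. Thus $X_k-X\to0$ in $C_tL^2$, and hence uniformly, by the Lipschitz bounds. By density and volume preservation, $f\circ X_k\to f\circ X$ in $L^2$, uniformly for $f$ in compact subsets of $L^2$. Next,

$$\partial_t|G_k-G|\le\gamma_{v_k}|G_k-G|+C|\nabla v_k(X_k)-\nabla v(X)|.$$

So $G_k-G\to0$ boundedly and in $C_tL^2$. This proves (i).

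The equation, the constraints and (2.1) are classical for spatial mollifications of $v$, and they pass to the limit by (i). By the DiPerna–Lions commutator lemma [19], the difference $\delta F$ of two solutions satisfies $\partial_t|\delta F|+\operatorname{div}(|\delta F|v)\le\gamma_v|\delta F|$. Since $v\in L^1_{\rm loc}L^\infty$, it vanishes. ∎

We use the Bogovskiĭ operator on a ball of radius $\ell$ [20, §III.3]. It is a linear right inverse of the divergence on mean-zero functions. It maps $W_0^{m,p}$ boundedly to $W_0^{m+1,p}$ for $1<p<\infty$, and its norm on $L^1$ is at most $C_n\ell$.

**Lemma 2.2.** *Let $f\in L^{2n}$ be supported in a ball $B$, with $\int f=0$ and $\int(f_ix_j-f_jx_i)=0$. Then $f=\operatorname{div}S$, where $S$ is symmetric, continuous, supported in $\bar B$ and linear in $f$, and $\|S\|_\infty\le C_B\|f\|_{2n}$.*

*Proof.* Write $f=\operatorname{div}A$ with $A\in W_0^{1,2n}$. The skew part of $A$ has mean zero. It therefore equals $\partial_lN_{ijl}$, with $N\in W_0^{2,2n}$ skew in $i,j$. Belinfante's symmetrization $S_{ij}=A^{\rm sym}_{ij}+\partial_l(N_{ilj}+N_{jli})$ has the required properties. ∎

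## 3. A forced solution with bounded strain rate

**Proposition 3.1.** *There are an admissible $v\in C([0,\infty);L^2)$ with $v(0)=u_0$, symmetric matrix measures $Z(t)$, and continuous functions $a,\mathcal D$ vanishing at $0$, such that with $\bar F=F[v]$,*

$$\partial_tv=\mathbb P\operatorname{div}S,\qquad S=2Dv-v\otimes v+\bar F\bar F^\top-I+Z,\tag{3.1}$$

$$\|Z(t)\|\le a(t),\qquad E(t)+\int_0^t\|\nabla v\|_2^2=E_0-\mathcal D(t).$$

*The function $\mathcal D$ is nondecreasing. We have $0<2na\le\varepsilon$ for $t>0$, and $2na(t)\le\mathcal D(\varepsilon/4)$ for $t\ge\varepsilon/2$. On bounded time intervals the measures $Z(t)$ are uniformly tight, and their spectra avoid a fixed neighbourhood of the origin.*

*Proof.* **Step 1: setup.** Consider weakly continuous solutions of (1.2) and (3.1) with the given data, with $E\le E_0$, and with an additional stress of mass at most $2E_0+1$. They are uniformly Lipschitz in time with values in $H^{-m}$, for $m>n/2+1$.

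For $Y=(v,\bar F-I)$ we have $E_0-E(t)\le\langle Y(0),Y(0)-Y(t)\rangle$. Approximating $Y(0)$ by smooth functions gives a bounded, continuous, strictly increasing function $\varpi$ with $\varpi(0)=0$ such that all these solutions satisfy

$$E_0-E(t)\le\varpi(t).\tag{3.2}$$

Fix a small $\beta>0$ and put $a_i=\beta2^{-i}\sqrt\varpi$ for $i\ge0$. Let $H$ be the Fourier multiplier $1-\psi((1+t)\xi/\beta)$, where $\psi\in C_c^\infty(B_1)$ is even and equals $1$ near $0$.

Take radii with $R_{i+1}\ge R_i+1$, allowing the value $\infty$. Set $\pi_i=\min\{1,(|x|-R_i)_+\}$ and

$$w_0=1-\pi_{\lfloor t\rfloor+1},\qquad w_i=1_{\{t<i\}}(\pi_i-\pi_{i+1})\quad(i\ge1).$$

These weights are nonnegative, are $1$-Lipschitz in $x$, and sum to one.

A *relaxed solution* is a weakly continuous pair $(v,\bar F)$ with the given data and with $\operatorname{div}v=\operatorname{div}\bar F_j=0$. It solves (1.2), and it solves (3.1) with $S+\mathcal R$ in place of $S$. Here $\mathcal R(t)$ is a positive semidefinite measure, and

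$$Z=H\sum_ia_iw_iZ_i,\qquad\|Z_i(t)\|\le1 .$$

With $r=\int\operatorname{tr}\mathcal R$, we also require for a.e. $t$ that

$$E+\frac r2+\int_0^t\|\nabla v\|_2^2+\sum_i\mathcal D_i\le E_0,\qquad \mathcal D_i(t)=\int_0^ta_i\|w_iHDv\|_\infty .\tag{3.3}$$

For small $\beta$ we have $\|Z\|\le C\beta\sqrt\varpi\le1$, so (3.2) applies.

**Step 2: relaxed solutions exist.** Let $N$ be even. Let $K$ be convolution with an even nonnegative mollifier $\varrho$ of radius $1/N$, and let $\mathfrak g$ be a Gaussian probability density. With $u=Kv$ and $F=F[u]$, solve

$$\partial_tv=\mathbb P\operatorname{div}K\Big(2Du-u\otimes u+FF^\top-I+H\sum a_iw_iZ_i\Big),\qquad v(0)=u_0,$$

where

$$Z_i=\Big(N^{-N}+\int|f_i|^N\mathfrak g\Big)^{\frac1N-1}|f_i|^{N-2}f_i\,\mathfrak g,\qquad f_i=w_iHDu .$$

Note that

$$K(FF^\top-I)(x)=\int\varrho(x-X(y))\,(GF_0F_0^\top G^\top-I)\,dy .$$

The system is therefore a locally Lipschitz ODE for $(v,X-\mathrm{id},G-I)$ in $L^2\times L^\infty\times(L^2\cap L^\infty)$.

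Hölder's inequality gives $\|Z_i\|_1\le1$, and directly $\langle Z_i,f_i\rangle\ge(\|f_i\|_{L^N(\mathfrak g)}-1/N)_+$. By (2.1),

$$\tfrac12\|v\|_2^2+\tfrac12\|F-I\|_2^2+\int_0^t\Big(\|\nabla u\|_2^2+\sum a_i\langle Z_i,f_i\rangle\Big)=E_0 .$$

Hence the solution is global.

Let $N\to\infty$ along a subsequence. By the Aubin–Lions lemma, $u$ converges strongly in $L^2_{\rm loc}$. All products pass to the limit except $(F-I)(F-I)^\top$, whose defect is $\mathcal R\ge0$. The norms $L^N(\mathfrak g)$ increase to $L^\infty$, so lower semicontinuity gives (3.3).

**Step 3: no defect when $v$ is admissible.** In this case $\bar F=F[v]$ by Lemma 2.1. Test the momentum equation with $K^2v$, where $K$ now has radius $\delta$. We have

$$|\langle\mathcal R,K^2Dv\rangle|\le r\gamma_v,\qquad|\langle Z_i,w_iK^2HDv\rangle|\le\|w_iHDv\|_\infty+C\delta\gamma_v .$$

The other terms converge as $\delta\to0$, because $Dv\in L^2(Q)\cap L^1_tL^\infty$. Adding (2.1) gives

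$$E+\int_0^t\|\nabla v\|_2^2+\sum\mathcal D_i\ge E_0-\int_0^t\gamma_vr .$$

By (3.3), $r(t)\le2\int_0^t\gamma_vr$. Thus $r=0$. By weak continuity, (3.3) is then an equality for every $t$. So $E$ is continuous, and $v\in C_tL^2$.

**Step 4: choice of the radii.** By (3.2) and (3.3), $\mathcal D_i\le\varpi$. Therefore

$$\int_0^\infty\|w_iHDv\|_\infty\le\frac{2^i}\beta\int\frac{d\mathcal D_i}{\sqrt{\mathcal D_i}}=\frac{2^{i+1}}\beta\sqrt{\mathcal D_i(\infty)} .\tag{3.4}$$

Also $\|(1-H)Dv\|_\infty\le C(1+t)^{-1-n/2}$. Hence $v$ is admissible whenever only finitely many radii are finite.

Suppose $R_1,\dots,R_{i-1}$ have been chosen. We claim that for some finite $R_i$, every relaxed solution satisfies $\mathcal D_i(\infty)=\mathcal D_i(i)\le16^{-i}$, whatever the later radii are.

Otherwise, take counterexamples with $R_i\to\infty$ and pass to the limit as in Step 2. The limit is a relaxed solution for the radii $(R_1,\dots,R_{i-1},\infty,\dots)$. For $t>i$ it satisfies (3.3) with an extra $16^{-i}$ on the left. It is admissible, so this contradicts Step 3.

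Choose all radii in this way. By (3.4), every relaxed solution is then admissible, and Step 3 applies with $\mathcal D=\sum\mathcal D_i$. On bounded time intervals each $w_i$ has bounded support, and $\sum\sup a_i<\infty$. This gives tightness. The spectral property comes from $H$.

**Step 5: positive dissipation.** We claim that $\mathcal D(\varepsilon/4)>0$ for all small $\beta$.

Otherwise, along a sequence $\beta\to0$, the spectrum of $v(t)$ lies in $\bar B_\beta$ for $t\le\varepsilon/4$. Then $u_0=0$, and $v\to0$ uniformly on this interval. Equation (1.2) gives $\bar F(t)\rightharpoonup F_0$, and $E\le E_0$ makes the convergence strong. Passing to the limit in (3.1) shows that the datum is an equilibrium, a contradiction.

Use such a solution on $[0,\varepsilon/4]$. At time $\varepsilon/4$, restart Steps 1–4 with $\beta$ so small that $2n\|Z\|\le\min\{\varepsilon,\mathcal D(\varepsilon/4)\}$. The concatenation has the stated properties, with $a$ a suitable continuous majorant of $\|Z\|$. ∎

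Fix a continuous function $\chi$ with $1_{[0,\varepsilon/2]}\le\chi\le1_{[0,\varepsilon]}$, and put

$$\omega=2na\chi,\qquad\mathfrak m=\omega+\mathcal D-na .$$

Then $\inf_{t\ge\tau}\mathfrak m>0$ for every $\tau>0$. There are infinitely many such $\omega$, and we construct a solution for each.

## 4. Subsolutions

Call $u$ *regular* if $u$, $\partial_tu$ and all their spatial derivatives are continuous on $Q$.

A *density transported by $b$* is a function $r=r_0\circ Y_t^{-1}$, where $0\le r_0\in L^1$ and $Y$ is the flow of $b$. The field $b$ must be either constant, or regular and admissible. Such a density lies in $C_tL^1$, has constant mass, and solves $\partial_tr+\operatorname{div}(rb)=0$.

Put $|b|_*=\int_0^\infty e^{-t}\|b\|_\infty\,dt$, and define

$$[R]=\inf\Big\{\sum_j(1+|b_j|_*)\|r_j\|_1:\ |R|\le\sum_jr_j\Big\}.$$

The infimum is over finite sums of densities $r_j$ transported by fields $b_j$. This is a seminorm, and $\sup_t\|R(t)\|_1\le[R]$. On functions supported in a fixed compact set, $[R]\le C\|R\|_\infty$.

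Call $R$ *tame* if, for each $\chi\in C_c(Q)$, the function $\chi R$ is a $[\cdot]$-limit of functions in $C_c(Q)$. Continuous functions are tame. So are their products with transported densities, as one sees by approximating $r_0$. In particular $F[u]F[u]^\top$ is tame when $u$ is regular and admissible.

Fix $0\le\phi_0\in C_c^\infty(\mathbb R^n)$ with integral one. For a quadruple $U=(u,T,e,q)$, put $F=F[u]$ and define the *stress defect* and the *flux defect*

$$\sigma=(T-2Du)^\circ+\tfrac1n(2e-|u|^2)I-FF^\top,\qquad J=q-eu+Tu .$$

Thus $e=\frac12|u|^2+\frac12|F|^2+\frac12\operatorname{tr}\sigma$.

**Definition.** The quadruple $U$ is a *subsolution* if the following hold.

- **(S1)** $u\in C([0,\infty);L^2)$ is regular and admissible, with $u(0)=u_0$. The tensor $T$ is symmetric and continuous on $Q$, and $e,q\in L^1_{\rm loc}(Q)$.
- **(S2)** $\partial_tu+\operatorname{div}(u\otimes u)=\operatorname{div}T$ and $\partial_te+\operatorname{div}q=-2|Du|^2$.
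- **(S3)** $\sigma\in C((0,\infty);L^1)$ is tame. For each $\tau>0$ there is $c>0$ with $\sigma\ge c\phi_0I$ for $t\ge\tau$.
- **(S4)** $E(t)+\frac12\int\operatorname{tr}\sigma(t)+\int_0^t\|\nabla u\|_2^2=E_0+\omega(t)$.

**Proposition 4.1.** *A subsolution exists.*

*Proof.* We smooth the solution of Proposition 3.1 in the manner of Meyers and Serrin.

Let $\zeta_l\in C_c^\infty(0,\infty)$ be a locally finite partition of unity, and put $\tau_l=\frac12\min\operatorname{supp}\zeta_l$. Choose $\epsilon_{li}>0$, with sum at most one, so that

$$\epsilon(t):=\sum_{\tau_l\le t}\sum_i\epsilon_{li}$$

is at most a sufficiently small multiple of $\mathfrak m(t)$.

**Step 1: decomposition.** Fix $l$. Let $L=L_l$ be a smooth, even, compactly supported multiplier, equal to one near the origin, with $LZ=0$ on $\operatorname{supp}\zeta_l$. Put

$$\Sigma=(1-L)S-\big(\Delta^{-1}\operatorname{div}\operatorname{div}(1-L)S\big)I,\qquad B=\Delta^{-2}(1-L)v,\qquad\Pi=\Delta^{-2}\Sigma .$$

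Then $\operatorname{div}B=0$ and $\partial_tB=\operatorname{div}\Pi$.

Let $\Lambda$ be the differential operator $\Lambda_{jk}=\delta_{jk}\Delta-\partial_j\partial_k$. Let $\chi_i\in C_c^\infty(\mathbb R^n)$, $i\ge0$, be a radial partition of unity with uniformly bounded derivatives. Define

$$v_{li}=\Delta\Lambda(\zeta_l\chi_iB),\qquad S_{li}=2\partial_tD\Lambda(\zeta_l\chi_iB)+\Lambda(\zeta_l\chi_i\Pi)\Lambda .$$

In the last term $\Lambda$ acts on both matrix indices. These fields have compact support, and they satisfy $\operatorname{div}v_{li}=0$ and $\partial_tv_{li}=\operatorname{div}S_{li}$. Since $\operatorname{div}\operatorname{div}\Sigma=0$,

$$\sum_iv_{li}=\zeta_l(1-L)v,\qquad\sum_iS_{li}=\zeta_l\Sigma+2\zeta_l'D\Delta^{-1}(1-L)v.\tag{4.1}$$

A smooth homogeneous multiplier of negative degree, multiplied by $1-L$, has an $L^1$ kernel. We also have $v=2\Delta^{-1}\operatorname{div}Dv$ and $S-2Dv-Z\in C_t(L^1+L^2)$. Leibniz's rule therefore gives

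$$Dv_{li}=\zeta_l\chi_iDv+b_{li},\qquad(S_{li}-2Dv_{li})^\circ=(\zeta_l\chi_iZ+Y_{li})^\circ+c_{li}.$$

Here $b_{li}\in C_tL^2\cap L^1_tC_0$ and $c_{li}\in C_tL^1$ have compact support, and

$$Y_{li}=\zeta_l\sum_{1\le|\alpha|\le4}\partial^\alpha\chi_i\;k_\alpha*Z,$$

with matrix kernels $k_\alpha\in L^1$ independent of $i$. In particular $\sum_iY_{li}=0$.

Both $Z$ and $k_\alpha*Z$ are uniformly tight on $\operatorname{supp}\zeta_l$. We place the transitions of the $\chi_i$ so far out, depending on $l$, that $\|Y_{li}(t)\|_1\le\epsilon_{li}$ for all $i$ and $\|\zeta_l\chi_iZ(t)\|\le\epsilon_{li}$ for $i\ge1$.

**Step 2: mollification.** Enumerate the pairs $(l,i)$. Successively replace $v_{li}$ by a space-time mollification $v_{li}*\varrho_{li}$. Choose its radius so small that the following hold.

1. The new piece vanishes for $t\le\tau_l$, and the supports remain locally finite.
2. The velocity changes by at most $\epsilon_{li}$ in $L^\infty_tL^2\cap L^2_tH^1$, and $F$ changes by at most $\epsilon_{li}$ in $L^\infty_t(L^1\cap L^2)$.
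3. Mollification changes each of the following by at most $\epsilon_{li}$: the function $c_{li}$ in $L^\infty_tL^1$, the function $\zeta_la$ in $L^\infty$, and the functions $b_{li}$ and $\zeta_l\chi_i\gamma_v$ in $L^1_tL^\infty$.

The condition on $F$ can be met by Lemma 2.1(i), finite speed of propagation, and (P).

Put

$$u=v+\sum(v_{li}*\varrho_{li}-v_{li}),\qquad S'=S+\sum(S_{li}*\varrho_{li}-S_{li}).$$

By condition 3, $\int\gamma_u\le\int\gamma_v+2$, and the same holds for all partial sums. So $u$ is admissible, and $F=F[u]$ is the limit of the successive deformation gradients.

By (4.1), $u=\sum\zeta_lL_lv+\sum v_{li}*\varrho_{li}$. This field is regular, because $L_lZ=0$. Similarly $S'^\circ$ is continuous together with its spatial derivatives. Here we use $\sum\zeta_l'=0$ for the last term of (4.1).

Hence $\partial_tu-\operatorname{div}S'^\circ=\nabla p'$ with $p'$ continuous. The tensor $T=S'^\circ+p'I+u\otimes u$ satisfies the first equation in (S2).

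The residual $R=(T-2Du-FF^\top)^\circ$ equals

$$(\bar F\bar F^\top-FF^\top+u\otimes u-v\otimes v)^\circ+\sum\Big((\zeta_l\chi_iZ+Y_{li})^\circ*\varrho_{li}+c_{li}*\varrho_{li}-c_{li}\Big).$$

Thus $R\in C((0,\infty);L^1)$. With $C=C(n,E_0)$ and $E$ the energy of $(u,F)$,

$$\|R(t)\|_1\le a(t)+C\epsilon(t),\qquad\Big|E(t)+\int_0^t\|\nabla u\|_2^2-E_0+\mathcal D(t)\Big|\le C\epsilon(t).$$

**Step 3: the energy density.** Let $\psi_j$ be a smooth locally finite partition of unity on $Q$. Locally, $R$ is a finite sum of continuous functions times densities transported by $u$. Approximating these densities gives

$$|\psi_jR|\le g_j+\psi_jr_j,$$

where $0\le g_j\in C_c^\infty(Q)$ is supported near $\operatorname{supp}\psi_j$ and $r_j$ is transported by $u$. The two sides can be made arbitrarily close in $L^\infty_tL^1$.

Put $\rho'=\frac n2\sum(g_j+\psi_jr_j)$. If the approximations are close enough, then $\rho'\in C((0,\infty);L^1)$ and

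$$\mathfrak n:=E_0+\omega-E-\int_0^t\|\nabla u\|_2^2-\int\rho'\ \ge\ \mathfrak m/2 .$$

Write $\mathfrak n=\sum_{j\ge0}\mathfrak n_j$, locally uniformly on $(0,\infty)$, with smooth $\mathfrak n_j\ge0$ and $\mathfrak n_0\ge\mathfrak n/2$. With $\mathbf e_1$ the first coordinate vector, set

$$\rho=\rho'+\sum_j\mathfrak n_j(t)\phi_0(x-j\mathbf e_1),\qquad e=\tfrac12|u|^2+\tfrac12|F|^2+\rho .$$

Then $\sigma=R+\frac2n\rho I$ satisfies (S3) and (S4). Finally, $h=\partial_te+\operatorname{div}(eu)+2|Du|^2$ belongs to $L^1_{\rm loc}(Q)$. Take $q=eu-\mathbf e_1\int_0^{x_1}h$. ∎

Fix a continuous weight $0<\varphi\le e^{-2t-|x|}$ on $Q$ for which this subsolution has $\int\varphi|J|<\infty$. Write

$$\|f\|_\varphi=\int_Q\varphi|f|,\qquad\|f\|_{(p)}=\sup_te^{-t/p}\|f(t)\|_p .$$

Define the size of the defects and the distance between quadruples by

$$\mathfrak d(U)=\|\sigma\|_{(1)}+\||u|\sigma\|_\varphi+\|J\|_\varphi,$$

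$$\begin{aligned}d(U,U')={}&\|u-u'\|_{(2)}+\|F-F'\|_{(2)}+\|\nabla(u-u')\|_{L^2(Q)}\\&+\|T-T'\|_\varphi+\|q-q'\|_\varphi+\|eu-e'u'\|_\varphi .\end{aligned}$$

Note that $\|R\|_\varphi\le\|R\|_{(1)}$ and $\||u|R\|_\varphi\le|u|_*\sup_t\|R(t)\|_1$. All subsolutions below have $\mathfrak d<\infty$.

## 5. Absorbing small errors

**Lemma 5.1.** *Let $U$ be a subsolution, let $\mathcal K=[\tau,\tau']\times\bar B\subset Q$ be a cylinder, and let $\delta\in(0,1)$. Let $U_k$ satisfy (S1), with $e_k-e$ continuous. Suppose that $U_k=U$ and $F_k=F$ outside $\mathcal K$, and that:*

*(i) $w_k=u_k-u$ is uniformly bounded and tends to zero in $C_tL^2\cap L^2_tH^1$;*

*(ii) $f_k=\partial_tu_k+\operatorname{div}(u_k\otimes u_k-T_k)\to0$ in $C_tL^{2n}$;*

*(iii) $h_k=\partial_t(e_k-e)+\operatorname{div}(q_k-q)\to0$ in $L^1(Q)$;*

*(iv) $[\sigma_k-\sigma_k^*]\to0$, where $\sigma_k^*\ge\delta\sigma$ and $\sigma_k^*=\sigma$ outside $\mathcal K$.*

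*Then for large $k$ there are subsolutions $\tilde U_k$ with*

$$d(\tilde U_k,U_k)+\|\tilde\sigma_k-\sigma_k\|_{(1)}+\big\||\tilde u_k|\tilde\sigma_k-|u_k|\sigma_k\big\|_\varphi+\|\tilde J_k-J_k\|_\varphi\to0 .$$

*Proof.* **Momentum.** The field $w_k$ has mean zero. By (ii), its angular momentum $L_k=\int(w_k\otimes x-x\otimes w_k)$ tends to zero in $C^1_t$.

Let $\phi_*$ be a smooth bump of mass one supported in a ball $B_*$, with $\operatorname{dist}(B,B_*)>\int_\tau^{\tau'}\|u\|_\infty$. Put

$$z_k=\tfrac12L_k\nabla\phi_*,\qquad\tilde u_k=u_k+z_k .$$

Then $z_k$ is divergence free, and $w_k+z_k$ has zero mean and zero angular momentum. The momentum residual of $(\tilde u_k,T_k)$ therefore has zero force and torque, and it tends to zero in $C_tL^{2n}$. By Lemma 2.2 we can cancel it, obtaining $\tilde T_k$ with $\tilde T_k-T_k\to0$ uniformly and with fixed compact support.

**Deformation.** No trajectory meets both $B$ and $B_*$ during $[\tau,\tau']$. Hence the change from $F_k$ to $\tilde F_k$ equals the change from $F$ to $F^z=F[u+z_k]$. The same holds for the products $FF^\top$. By Lemma 2.1 and (P), $F^z-F\to0$ in $L^\infty_tL^2$.

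We claim that $[F^zF^{z\top}-FF^\top]\to0$. On $[\tau,\tau']$ the two flows starting at time $\tau$ become $C^1$-close, and they agree outside a bounded set of labels. On that set, approximate $FF^\top(\tau)$ within $\eta$ in $L^1$ by a continuous function. The continuous part contributes $o(1)$ uniformly. The remainder is dominated by two transported densities of mass $C\eta$. For $t\ge\tau'$, use (P). Since $\eta$ is arbitrary, the claim follows.

**Energy.** It follows that the stress defect $\sigma_k'$ of $(\tilde u_k,\tilde T_k,e_k)$ satisfies

$$|\sigma_k'-\sigma_k^*|\le r=\sum_j r_j,\qquad\sum_j(1+|b_j|_*)\|r_j\|_1\to0,$$

where the transported densities $r_j$ depend on $k$. Let $\vartheta(t)\ge0$ be smooth, equal to $0$ for $t\le\tau/2$ and to $1$ for $t\ge\tau$. Set

$$\tilde e_k=e_k+\tfrac n2\vartheta r-m_k\phi_0,$$

$$m_k=\tfrac n2\vartheta\|r\|_1+\int(e_k-e)\,dx+\int_0^t\big(\|\nabla\tilde u_k\|_2^2-\|\nabla u\|_2^2\big).$$

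By (i) and (iii), $\|\dot m_k\|_{L^1}\to0$. Also $m_k=0$ for $t\le\tau/2$. Since $\tilde\sigma_k\ge\delta\sigma-\frac2nm_k\phi_0I$, property (S3) holds for large $k$.

At each time, $\tilde F_k-F$ has compactly supported divergence-free columns, so $\int\operatorname{tr}(\tilde F_k-F)=0$. The definition of $m_k$ then gives (S4).

Finally, put

$$\tilde q_k=q_k+\tfrac n2\vartheta\sum r_jb_j-\nabla\Delta^{-1}\tilde h_k,$$

$$\tilde h_k=h_k+\tfrac n2\vartheta'r-\dot m_k\phi_0+2|D\tilde u_k|^2-2|Du|^2 .$$

Then (S2) holds, and $\|\nabla\Delta^{-1}\tilde h_k\|_\varphi\le C\|\tilde h_k\|_{L^1(Q)}\to0$. The stated convergences follow, since $|\tilde u_k|_*$ is bounded. ∎

In the next two sections, $X$ is the flow of $u$ normalized by $X_1=\mathrm{id}$. We write $G=\nabla X$ and $\Gamma=F(1)F(1)^\top$. Then $FF^\top\circ X=G\Gamma G^\top$, and $\Gamma\in L^1_{\rm loc}$ is positive definite a.e.

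## 6. Removing the flux defect

The idea is to carry energy in tiny, fast packets of fluid. Points have zero capacity, so moving these packets costs almost no dissipation.

**Proposition 6.1.** *For every subsolution $U$ and every $\eta>0$ there is a subsolution $U'$ with*

$$\|J'\|_\varphi\le\eta,\qquad\mathfrak d(U')+d(U,U')\le C_n\mathfrak d(U)+\eta .$$

*Proof.* Approximate $J$ in $\|\cdot\|_\varphi$ by $\sum_\nu\alpha_\nu\nu$. Here $\nu$ runs over the $2n$ signed coordinate vectors, $0\le\alpha_\nu\in C_c^\infty(Q)$, and $\sum\|\alpha_\nu\|_\varphi\le C_n\|J\|_\varphi$.

We remove the terms one at a time. It suffices to replace $J$ by $J-\alpha\nu$ while moving $U$, and increasing the first two terms of $\mathfrak d$, by at most $C_n\|\alpha\|_\varphi$. Arbitrarily small additional errors are allowed.

Fix $\eta\in(0,1)$ and a trace-free matrix $M$ with $e^M\nu=\eta\nu$. We then choose a large speed $V$ and a small length $\ell$, and finally let $k\to\infty$.

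Let $\chi_i$ be a smooth locally finite partition of unity, subordinate to balls of radius $\ell$ with distinct centres $x_i^0$. Put

$$x_i(t)=x_i^0+Vt\nu,\qquad m_i(t)=\int\alpha(t,x)\chi_i(x-Vt\nu)\,dx,\qquad m=\sum m_i .$$

We keep only the finitely many indices with $m_i\not\equiv0$.

**The flow.** The skew matrix $\Omega=\frac1n(Mx\otimes x-x\otimes Mx)$ has divergence $Mx$. Let $\vartheta$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Put

$$\zeta_k=\operatorname{div}\big(\vartheta(-k^{-1}\log|x|)\,\Omega\big).$$

This field is divergence free, is supported in $|x|\le e^{-k}$, and equals $Mx$ for $|x|\le e^{-2k}$. It satisfies $|\nabla\zeta_k|\le C$ and $|\nabla^2\zeta_k|\le C/(k|x|)$. For $|s|\le1$, its flow $\psi^s$ therefore satisfies

$$|\psi^s(x)|\simeq|x|,\qquad|\nabla\psi^s|\le C,\qquad|\nabla^2\psi^s|\le\frac{C}{k|x|}1_{\{ce^{-2k}\le|x|\le e^{-k}\}} .$$

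Choose $s\in C_c^\infty((0,\infty);[0,1])$ equal to one on the time support of $\alpha$. Let $\Psi_k(t,x_i+y)=x_i+\psi^{s(t)}(y)$ for $|y|\le e^{-k}$, and let $\Psi_k$ be the identity elsewhere. These tubes are disjoint for large $k$.

The velocity $u_k$ of the flow $\Psi_k\circ X$ satisfies

$$u_k\big(t,x_i+\psi^s(y)\big)=V\nu+s'\zeta_k(\psi^s(y))+\nabla\psi^s(y)\big(u(t,x_i+y)-V\nu\big).\tag{6.1}$$

Hence $w_k=u_k-u$ is supported in the tubes. With constants independent of $k$,

$$|w_k|+|(\partial_t+V\nu\cdot\nabla)w_k|\le C,\qquad|\nabla w_k|\le C\sum_ig_k(x-x_i(t)),$$

where

$$g_k(x)=1_{\{|x|\le e^{-k}\}}\Big(1+\frac{1_{\{|x|\ge ce^{-2k}\}}}{k|x|}\Big).$$

We have $g_k\to0$ in $L^1\cap L^2$. In the critical case $n=2$, $\|g_k\|_2^2=O(1/k)$. Thus (i) of Lemma 5.1 holds, and $[w_k]+[\nabla w_k]\to0$.

Let $A_k$ be the set of labels whose trajectories meet the tubes while $t\in\operatorname{supp}s$. It lies within distance $Ce^{-k}$ of finitely many compact $C^1$ curves, so $|A_k|\to0$. Only these labels are affected, and $\nabla\Psi_k$ is bounded. Therefore

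$$[F_kF_k^\top-FF^\top]+\sup_t\|F_k-F\|_2^2\le C\int_{A_k}|\Gamma|\to0 .$$

Set

$$T_k=T+u_k\otimes u_k-u\otimes u-V(w_k\otimes\nu+\nu\otimes w_k).$$

Then $f_k=(\partial_t+V\nu\cdot\nabla)w_k$, so (ii) holds.

**The packets.** Whenever $m_i(t)\ne0$, formula (6.1) gives, for large $V$,

$$|\nu-u_k(t,x_i)/V|\le\eta+|e^M|\,|u(t,x_i)|/V\le2\eta .$$

Put $\alpha_k=\sum m_i(t)\varrho_k(x-x_i(t))$. Here $\varrho_k$ is a nonnegative mollifier of radius less than $\ell$, so concentrated that $|\nu-u_k/V|\le3\eta$ on $\operatorname{supp}\alpha_k$. For small $\ell$ we have $\|\alpha_k\|_\varphi\le2\|\alpha\|_\varphi$.

Let $\mathsf D=V^{-1}\partial_t+\nu\cdot\nabla$. With $\chi_i$ evaluated at $x-Vt\nu$,

$$\mathsf D(\alpha_k-\alpha)=\sum_i\Big(\varrho_k(x-x_i)\int\chi_i\mathsf D\alpha-\chi_i\mathsf D\alpha\Big).$$

Each summand has mean zero and is supported in a ball of radius $\ell$. So the sum equals $\operatorname{div}j_k$, with $\|j_k\|_{L^1}\le C\ell\|\mathsf D\alpha\|_{L^1}$. Likewise $\partial_t(\alpha-m\phi_0)=\operatorname{div}j_0$, with $j_0\in L^1$ compactly supported and independent of $V,\ell,k$.

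Define

$$e_k=e+V^{-1}(\alpha_k-m\phi_0),\qquad q_k=q+(\alpha_k-\alpha)\nu-j_k-V^{-1}j_0 .$$

Then $h_k=0$. Condition (iv) holds with $\sigma_k^*=\sigma+\frac2n(e_k-e)I$, which is at least $\sigma/2$ for large $V$. Moreover

$$J_k-(J-\alpha\nu)=\alpha_k\Big(\nu-\frac{u_k}V\Big)-j_k-\frac{j_0-m\phi_0u_k}V-ew_k+Tw_k+(T_k-T)u_k .$$

Its norm $\|\cdot\|_\varphi$ is at most $6\eta\|\alpha\|_\varphi+C(\ell+V^{-1})+o(1)$, with $C$ independent of $V$ and $\ell$.

Finally, $|u_k|\le4V$ on $\operatorname{supp}\alpha_k$. Hence $d(U,U_k)$ and the increase of $\|\sigma\|_{(1)}+\||u|\sigma\|_\varphi$ are both at most $C_n\|\alpha\|_\varphi+C(\ell+V^{-1})+o(1)$. Lemma 5.1 completes the proof. ∎

## 7. Removing the stress defect

A single shear produces elastic stress at a viscous cost of order one. We therefore first stretch the material strongly on a very small set. A weak shear of the stretched material then produces the required stress at a small cost.

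**Shears.** Let $\xi\perp\nu$ be unit vectors, and let $a\in C_c^\infty(Q)$. For fixed $t$, let $\Phi_t$ be the time-one map of the divergence-free field

$$\xi\,\partial_\nu\psi-\nu\,\partial_\xi\psi,\qquad\psi=-\lambda^{-2}a\cos(\lambda\nu\cdot y).$$

In the variables $y$ and $\vartheta=\lambda\nu\cdot y$, the defining ODE is

$$\dot y=\lambda^{-1}a\sin\vartheta\,\xi+\lambda^{-2}\cos\vartheta\,(\nu\,\partial_\xi a-\xi\,\partial_\nu a),\qquad\dot\vartheta=\lambda^{-1}\cos\vartheta\,\partial_\xi a .$$

It is smooth in $\lambda^{-1}$ and periodic in $\vartheta$. Taylor expansion gives

$$\Phi_t(y)=y+\lambda^{-1}a\sin(\lambda\nu\cdot y)\xi+\lambda^{-2}\Theta(t,y,\lambda\nu\cdot y,\lambda^{-1}),$$

where $\Theta$ is smooth with bounded derivatives. Hence, together with time derivatives,

$$\begin{gathered}\Phi-\mathrm{id}=O(\lambda^{-1}),\qquad\nu\cdot(\Phi-\mathrm{id})=O(\lambda^{-2}),\\ \nabla\Phi=I+a\cos(\lambda\nu\cdot y)\,\xi\otimes\nu+O(\lambda^{-1}).\end{gathered}\tag{7.1}$$

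We call $\Phi$ the shear with amplitude $a$, direction $\xi$, normal $\nu$ and frequency $\lambda$. It preserves volume and is the identity outside $\operatorname{supp}a$.

**Proposition 7.1.** *For every subsolution $U$ and every $\eta_0>0$ there is a subsolution $U'$ with*

$$\mathfrak d(U')\le\|J\|_\varphi+\eta_0,\qquad d(U,U')\le C_n\big(\mathfrak d(U)+\mathfrak d(U)^{1/2}\big)+\eta_0 .$$

*Proof.* **Step 1: the target.** By (S3) and (S4), $\sigma$ is bounded and continuous in $L^1$, and it tends to zero as $t\to0$. We can therefore choose $\delta>0$ and $\chi\in C_c^\infty(Q)$ with $0\le\chi\le1-\delta$ such that

$$\|(1-\chi)\sigma\|_{(1)}+\||u|(1-\chi)\sigma\|_\varphi<\eta_0/2 .$$

Since $\sigma$ is tame, $\chi\sigma$ is a $[\cdot]$-limit of continuous symmetric fields with a fixed compact support. Taking positive parts, we may assume they are positive semidefinite. A partition of unity in label space then shows that $\chi\sigma$ is a $[\cdot]$-limit of fields $\Sigma$ of the form

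$$\Sigma\circ X=\sum_j\alpha_j^2\,G\xi_j\otimes G\xi_j .$$

The sum is finite, and the $\xi_j$ are unit vectors. The $\alpha_j$ are smooth and supported in a fixed cylinder $\mathcal I\times B\Subset Q$. After a small perturbation of the $\xi_j$, there are pairwise non-parallel unit vectors $\nu_j\perp\xi_j$.

Fix such a $\Sigma$ and a small $\eta>0$. Below, $C$ may depend on $U$ and $\Sigma$, but not on $\eta$ or on the later parameters. The parameters are chosen in their order of appearance, and each frequency is taken sufficiently large.

**Step 2: concentration.** Choose $\delta_0\in(0,1)$ so that the set $B_0=\{y\in B:\lambda_{\min}(\Gamma)<\delta_0\}$ has measure less than $\eta$. Put $M^2=\delta_0^{-1}\eta^{-3}$.

Let $g$ be smooth and $1$-periodic, with $\int_0^1g^2=1$, and supported in an interval of length $\ell$ in each period. Put

$$g_j=g(\lambda_1\nu_j\cdot y),\qquad A_j=\big(B\cap\{g_j\ne0\}\big)\setminus\bigcup_{i\ne j}\operatorname{supp}g_i,\qquad A=\bigcup A_j .$$

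The open sets $A_j$ are disjoint. By periodic averaging, for large $\lambda_1$,

$$|A|\le C\ell,\qquad\int_Bg_j^2\le C,\qquad\int_{B\setminus A_j}g_j^2\le C\ell,\qquad\int_{B_0}g_j^2\le2\eta .$$

Take $\ell$ small, and let $\beta_j\in C_c^\infty(A_j)$ be a suitable cutoff of $g_j$. We obtain

$$M^2\int_A(1+|\Gamma|)\le\eta,\qquad\beta_j^2\le g_j^2,\qquad\int_B(g_j^2-\beta_j^2)\le\eta.\tag{7.2}$$

**Step 3: stretching.** Choose cutoffs $\pi_j\in C_c^\infty(A_j)$ equal to one on $\operatorname{supp}\beta_j$. Choose a fixed cutoff $\vartheta\in C_c^\infty(0,\infty)$ equal to one on $\mathcal I$.

On $A_j$, let $\Phi^1$ be the shear with amplitude $M\vartheta\pi_j$, direction $\nu_j$, normal $\xi_j$ and frequency $\lambda_2$. For $t\in\mathcal I$ it equals a time-independent map $\Psi$. Put

$$\Gamma'=(\nabla\Psi\,\Gamma\,\nabla\Psi^\top)\circ\Psi^{-1},\qquad c_j=\nu_j\cdot\Gamma'\nu_j .$$

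By (7.2), $\int_A|\Gamma'|\le C\eta$. On $\operatorname{supp}\beta_j$,

$$\nabla\Psi^\top\nu_j=\nu_j+M\cos(\lambda_2\xi_j\cdot y)\xi_j+O(\lambda_2^{-1}).$$

So $c_j\circ\Psi\ge1/\eta$ there, except on $B_0\cup\{|\cos(\lambda_2\xi_j\cdot y)|<\eta\}$. Since $\Psi\to\mathrm{id}$ uniformly as $\lambda_2\to\infty$, we get

$$\int_{\{c_j<1/\eta\}}\beta_j^2\le C\eta .$$

Approximating $c_j^{-1/2}1_{\{c_j\ge1/\eta\}}$ boundedly a.e. gives smooth functions $s_j(y)$ with

$$s_j^2\le\eta,\qquad\int\beta_j^2\,|s_j^2c_j-1|\le C\eta.\tag{7.3}$$

**Step 4: the weak shear.** On $A_j$, let $\Phi^2$ be the shear with amplitude $a_j=\sqrt2\,\alpha_j\beta_js_j$, direction $\xi_j$, normal $\nu_j$ and frequency $\lambda_3$. Put $\Phi=\Phi^2\circ\Phi^1$. This map preserves each $A_j$ and is the identity outside $A$.

Let $u'=u+w$ be the velocity of the flow $X'=X\circ\Phi$, and let $F'=F[u']$. Then

$$w\circ X=G\mathbf v,\quad\text{where }\mathbf v=\partial_t\Phi\circ\Phi^{-1},\qquad\text{and}\qquad F'\circ X'=\nabla X'\,F(1).$$

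For $t\notin\mathcal I$ we have $\Phi=\Phi^1$. For $t\in\mathcal I$ we have $\Phi=\Phi^2\circ\Psi$. By (7.1), $\partial_t\Phi$ and $\partial_t^2\Phi$ are therefore uniformly small. So are $w$ and the change in $\partial_tu+u\cdot\nabla u$.

For $t\notin\mathcal I$, we have $|\nabla\mathbf v|\le CM1_A$. For $t\in\mathcal I$, we have $\mathbf v=\partial_t\Phi^2\circ(\Phi^2)^{-1}$, and hence

$$|\nabla\mathbf v|\le C\sqrt\eta\sum|\beta_j|+O(\lambda_3^{-1}).$$

Together with (7.2), this gives

$$[\nabla w]+\sup_t\|\nabla w\|_2\le C\sqrt\eta.\tag{7.4}$$

Next put

$$N=\sum_j2\alpha_j^2\beta_j^2\cos^2(\lambda_3\nu_j\cdot y)\,\xi_j\otimes\xi_j .$$

We claim that

$$\int_A\sup_t\big|\nabla\Phi\,\Gamma\,\nabla\Phi^\top-N\circ\Phi\big|\,dy\le C\sqrt\eta.\tag{7.5}$$

For $t\notin\mathcal I$ this follows from (7.2). For $t\in\mathcal I$, change variables by $\Psi$. On $A_j$,

$$\nabla\Phi^2\,\Gamma'\,\nabla\Phi^{2\top}=a_j^2c_j\cos^2(\lambda_3\nu_j\cdot y)\,\xi_j\otimes\xi_j+O\big(|\Gamma'|+|a_j|c_j^{1/2}|\Gamma'|^{1/2}\big).$$

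By (7.3), $\int\sup_ta_j^2c_j\le C$. So the last term contributes $C\sqrt\eta$, by the Cauchy–Schwarz inequality. By (7.3) again, replacing the first term by $N$ costs $C\eta$. Finally, $N\circ\Phi^2-N=O(\lambda_3^{-1})$ by (7.1). This proves (7.5).

Define $W$ by

$$W\circ X=\sum_j\alpha_j^2\big(g_j^2-1+\beta_j^2\cos(2\lambda_3\nu_j\cdot y)\big)\,G\xi_j\otimes G\xi_j .$$

Then

$$(\Sigma+W)\circ X-GNG^\top=\sum_j\alpha_j^2(g_j^2-\beta_j^2)\,G\xi_j\otimes G\xi_j .$$

Also $F'=F$ outside $X_t(A)$. Using densities transported by $u$ and $u'$, we deduce from (7.2) and (7.5) that

$$\begin{gathered}[F'F'^\top-FF^\top-\Sigma-W]\le C\sqrt\eta,\\ \|F'-F\|_{(2)}^2\le C_n\|\Sigma+W\|_{(1)}+C\sqrt\eta.\end{gathered}\tag{7.6}$$

Since $|W|\circ X\le\sum\alpha_j^2|G\xi_j|^2(2g_j^2+1)$, periodic averaging also gives

$$\|W\|_{(1)}+\||u|W\|_\varphi\le C_n\big(\|\Sigma\|_{(1)}+\||u|\Sigma\|_\varphi\big)+\eta.\tag{7.7}$$

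**Step 5: the equations.** The tensor $W$ is a finite sum of terms $b\,p(\lambda\phi)\,\Xi\otimes\Xi$. In each term, $p$ is periodic with mean zero, $b$ is independent of the frequency $\lambda$, and

$$\phi=\nu_j\cdot X^{-1},\qquad\Xi=(G\xi_j)\circ X^{-1}.$$

We have $\Xi\cdot\nabla\phi=0$ and $(\partial_t+u\cdot\nabla)\phi=0$. Hence

$$\operatorname{div}W\qquad\text{and}\qquad\partial_t(\tfrac12\operatorname{tr}W)+\operatorname{div}\big(\tfrac12(\operatorname{tr}W)u-Wu\big)$$

are sums of terms $f\,p(\lambda\phi)$, with $f$ compactly supported and independent of $\lambda$.

Let $p_1$ be a periodic primitive of $p$. If $\mathcal A\nabla\phi=f$, then

$$f\,p(\lambda\phi)=\operatorname{div}\big(\lambda^{-1}p_1(\lambda\phi)\mathcal A\big)+O(\lambda^{-1}).$$

For scalar $f$, take $\mathcal A=f\nabla\phi/|\nabla\phi|^2$. For vector $f$, take the symmetric matrix

$$\mathcal A=\frac{f\otimes\nabla\phi+\nabla\phi\otimes f-(f\cdot\nabla\phi)I}{|\nabla\phi|^2}.$$

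We thus find a uniformly small symmetric tensor $S$ and a uniformly small vector field $j$ such that

$$T'=T+W+S,\qquad e'=e+\tfrac12\operatorname{tr}W,\qquad q'=q+\tfrac12(\operatorname{tr}W)u-Wu+j$$

have uniformly small residuals in (ii) and (iii) of Lemma 5.1. The new defects are

$$\sigma'=\sigma+W-(F'F'^\top-FF^\top)+S^\circ-2Dw-\tfrac1n(|u'|^2-|u|^2)I,$$

$$J'=J+j+Su'-e'w+(T+W)w .$$

By (7.4) and (7.6), $[\sigma'-(\sigma-\Sigma)]\le C\sqrt\eta$. Also $\|J'-J\|_\varphi\le\eta$ for large frequencies.

Now let $\Sigma\to\chi\sigma$, and let $\eta\to0$ fast enough that $C\sqrt\eta\to0$. All perturbations are supported in one compact cylinder. Lemma 5.1 therefore applies with $\sigma_k^*=(1-\chi)\sigma$. The choice of $\chi$ gives the bound on $\mathfrak d(U')$. Estimates (7.6) and (7.7) give the bound on $d(U,U')$. ∎

## 8. Proofs of the main results

**Proof of Theorem 1.1.** Start from Proposition 4.1, and apply Propositions 6.1 and 7.1 alternately. This gives subsolutions $U_k$ with

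$$\mathfrak d(U_k)\le4^{-k},\qquad d(U_k,U_{k+1})\le C2^{-k}\qquad(k\ge1).$$

Hence $u_k\to u$ and $F_k-I\to F-I$ in $C([0,\tau];L^2)$ for every $\tau$, and $\nabla u_k\to\nabla u$ in $L^2(Q)$. Equation (1.2) and the constraints pass to the limit. This proves (a). Since $\sigma_k\to0$, property (S4) gives (d).

The sequences $T_k$, $q_k$ and $e_ku_k$ converge in $L^1_{\rm loc}(Q)$. So does $T_ku_k=J_k-q_k+e_ku_k$. Since $\sigma_k\to0$, the limit of $T_k$ has the form $T=-PI+2Du+FF^\top$, and $e_k\to e=\frac12|u|^2+\frac12|F|^2$. Along an a.e. convergent subsequence, we identify the limits of the products as $eu$ and $Tu$. Thus (1.1) holds, and

$$\partial_te+\operatorname{div}(eu-Tu)=-2|Du|^2\qquad\text{in }\mathcal D'(Q).\tag{8.1}$$

It remains to solve the linear equation (1.6). Mollify $u$, the nonnegative source $2|Du|^2\in L^1(Q)$, and the initial datum. Split the solution into two parts.

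The first part has the bounded part of $\theta_0$ as datum and no source. It is bounded by the maximum principle. Its gradient is bounded in $L^2_{\rm loc}$ by the local energy estimate.

The second part, $\theta^1$, has datum and source in $L^1$, so it is bounded in $L^\infty_tL^1$. Testing with $\operatorname{sgn}(\theta^1)\big(1-(1+|\theta^1|)^{-s}\big)$ gives

$$\iint|\nabla\theta^1|^2(1+|\theta^1|)^{-1-s}\le C_s\qquad(s>0).$$

As in [21], the Gagliardo–Nirenberg and Hölder inequalities then give local bounds up to $t=0$. They bound $\theta^1$ in $L^r$ for $r<\frac{n+2}n$, and $\nabla\theta^1$ in $L^r$ for $r<\frac{n+2}{n+1}$.

We have $u\in L^{2+4/n}(Q)$. For $n\le3$, the conjugate exponent of $2+4/n$ is less than $\frac{n+2}n$. So we can pass to the limit in (1.6). The lower bound on $\theta$ follows from the maximum principle.

The Aubin–Lions lemma gives a.e. convergence of the temperatures. The entropy identity for the approximations then yields the entropy inequality, by Fatou's lemma and weak lower semicontinuity. This proves (c).

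Adding (1.6) and (8.1) gives (1.3). Since $e\in C([0,\infty);L^1_{\rm loc})$, it also gives the identity in (b). Different choices of $\omega$ give different solutions. ∎

**Proof of Corollary 1.2.** Equilibria have stationary solutions. For any other datum, let $(u^\varepsilon,F^\varepsilon)$ be a solution from Theorem 1.1. By (d), its translate by time $\varepsilon$ satisfies the energy equality at all times.

These solutions are uniformly Lipschitz in $H^{-m}$. Hence $(u^\varepsilon,F^\varepsilon)(\varepsilon)\rightharpoonup(u_0,F_0)$ as $\varepsilon\to0$. Their energies at time $\varepsilon$ are at most $E_0$, so the convergence is strong. ∎
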